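\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[a4paper, width=140mm, height=220mm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{open}[proposition]{Open problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The local Havin--Shamoyan theorem beyond order two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An outer function is at least half as smooth as its boundary modulus.
Vasin, Kislyakov and Medvedev proved that this principle holds at each point separately for smoothness orders $\alpha<2$.
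We determine the optimal pointwise exponent for every $\alpha>0$, when the logarithm of the modulus is bounded in $L^p$, $1\le p<\infty$.
For $p=1$ it equals $\min\{\alpha/2,1\}$, so the local principle fails for all $\alpha>2$.
We also prove that the classical exponent is recovered at all orders when the pointwise condition is imposed on the highest derivative of the modulus.
Applications to radial growth and to moduli in Sobolev spaces follow.
\end{abstract}

\section{Introduction}

We write $X\lesssim Y$ when $X\le CY$, where $C$ depends only on the exponents involved and on the number $A$ below.
In particular, $C$ does not depend on $\varphi$, $K$ or $h$.
We parametrize the unit disc by $e^{iz}$, $\Im z>0$, and the circle by $x\in[-\pi,\pi)$.

\subsection{The classical halving theorem}

For $1\le p<\infty$ and $A>0$, let $\mathcal S(p,A)$ be the set of measurable functions $\varphi$ on the circle such that $0\le\varphi\le1$ and $\|\log\varphi\|_{L^p}\le A$.
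The outer function with modulus $\varphi$ is
\begin{equation}\label{eq:outer}
F=O_\varphi:=\exp(\mathcal H\log\varphi),
\qquad
\mathcal H\psi(z):=\frac{i}{2\pi}\int_{-\pi}^{\pi}\psi(y)\cot\frac{z-y}{2}\dd y .
\end{equation}
Its boundary values satisfy $|F|=\varphi$ almost everywhere (see \cite{garnett}).

If $\varphi$ is H\"older of order $\alpha$ on the whole circle, then $F$ is in the H\"older--Zygmund class of order $\alpha/2$.
For $\alpha<1$, this is due to Havin and Shamoyan \cite{hs} and to unpublished work of Carleson and Jacobs.
Brennan \cite{brennan} treated $\alpha<2$, and Shirokov \cite{shirokov88} all $\alpha>0$.
Shirokov \cite{shirokov14} later showed that, when $\log\varphi\in L^p$, the order improves to
\begin{equation}
\sigma:=\frac{\alpha p}{p+1}.
\end{equation}

The local problem, raised in \cite{vkm}, asks what remains of these estimates when $\varphi$ is smooth at a single point.
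The assumption is that, for some $K\ge1$ and some real polynomial $P_0$ of degree less than $\alpha$,
\begin{equation}\label{eq:H}
|\varphi(x)-P_0(x)|\le K|x|^\alpha\qquad\text{for }|x|\le\pi .
\end{equation}
As in \cite{cz}, the smoothness of $F$ at $0$ is measured in the mean, by
\begin{equation}
\Omega_{N,r}(F,h):=\inf_{\deg Q<N}\Big(\frac1{2h}\int_{-h}^{h}|F(x)-Q(x)|^r\dd x\Big)^{1/r}.
\end{equation}

\begin{theorem}[Vasin, Kislyakov and Medvedev \cite{vkm,medvedev15}]\label{thm:vkm}
Let $0<\alpha<2$ and let $\varphi\in\mathcal S(p,A)$ satisfy \eqref{eq:H}.
Then $\Omega_{2,1}(F,h)\le C(\alpha,p,A,K)\,h^{\sigma}$ for $0<h\le1$.
\end{theorem}

\begin{remark}[Uniformity]
It is essential that the constant depends on $\varphi$ only through $A$ and $K$: this is how the local theorem implies the global one.
Throughout the paper, optimality of an exponent refers to such uniform estimates.
\end{remark}

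\begin{remark}[Other settings]
There are versions of Theorem~\ref{thm:vkm} for rearrangement invariant conditions on $\log\varphi$ \cite{medvedev15}, for the half-plane \cite{medvedev16}, for more general majorants of order less than two \cite{medvedev17}, and for the ball of $\C^n$ when $\alpha<1$ \cite{vasilyev}.
To our knowledge, the local problem has remained open for every $\alpha>2$.
\end{remark}

\subsection{Statement of the main results}

We solve the local problem for all $\alpha$.
Let $\tau:=\alpha(1-1/p)$ and let $\kappa$ be the largest even integer not exceeding $\tau$.
For $1\le r<\infty$, set
\begin{equation}\label{eq:beta}
\beta(\alpha,p,r):=\min\Big\{\frac{\alpha p}{p+1},\ \frac{(\kappa+2)^2}{2\kappa+4-\tau},\ \tau+\frac{\tau-\kappa}{\max\{\kappa r,\,p-1\}}\Big\},
\end{equation}
where the last term is omitted if $\kappa=0$.

\begin{theorem}\label{thm:main}
Let $\alpha>0$, $1\le p<\infty$, $1<r<\infty$, $\beta:=\beta(\alpha,p,r)$, and let $N>\beta$ be an integer.
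If $\varphi\in\mathcal S(p,A)$ satisfies \eqref{eq:H}, then
\begin{equation}\label{eq:main}
\Omega_{N,r}(F,h)\lesssim Kh^{\beta}\qquad\text{for }0<h\le1 .
\end{equation}
The exponent is optimal, however large $N$ is.
For some fixed $A$ and $K$, there are $C^\infty$ functions $\varphi_j\in\mathcal S(p,A)$ satisfying \eqref{eq:H}, and $h_j\to0$, such that $\Omega_{N,r}(O_{\varphi_j},h_j)\gtrsim h_j^{\beta}$.
\end{theorem}

Smoothness at a point has a second natural meaning, stronger than \eqref{eq:H}.
With this meaning, the global exponent is local at all orders.

\begin{theorem}\label{thm:strong}
Let $n<\alpha\le n+1$ with $n\ge0$ an integer, $1\le p<\infty$, $1<r<\infty$ and $N>\sigma$.
Let $\varphi\in\mathcal S(p,A)$ be of class $C^n$ and assume that, for some $K\ge1$,
\begin{equation}\label{eq:H'}
|\varphi^{(n)}(x)-\varphi^{(n)}(0)|\le K|x|^{\alpha-n}\qquad\text{for }|x|\le\pi .
\end{equation}
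Then $\Omega_{N,r}(F,h)\lesssim Kh^{\sigma}$ for $0<h\le1$.
\end{theorem}

The threshold $\alpha=2$ appears because, beyond it, $P_0$ can have a double zero at a small distance $a$ from the origin.
Near that zero, \eqref{eq:H} lets $\log\varphi$ carry a large negative mass.
This makes $F$ oscillate quickly at the origin, with an amplitude $a^2$ much larger than $a^\alpha$.

The proof covers the set where $\varphi$ may be much smaller than its Taylor polynomial by boundedly many intervals at each dyadic scale.
We continue $F$ across the real axis away from these intervals and apply the Cauchy--Green formula (Proposition~\ref{prop:key}).
This is a form of Dyn'kin's pseudoanalytic extension \cite{dynkin}.
The exponent then comes from an estimate for almost nonnegative polynomials (Lemma~\ref{lem:even}).
As in \cite{vkm}, large values of $h$ are handled using only the size of $\varphi$.

\subsection{Some examples}

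Formula \eqref{eq:beta} simplifies in two main cases.

\begin{corollary}
For $p=1$, the optimal exponent in \eqref{eq:main} is $\min\{\alpha/2,1\}$.
\end{corollary}

\begin{proof}
Here $\tau=\kappa=0$.
\end{proof}

\begin{corollary}
The largest exponent for which \eqref{eq:main} holds for every $r\in(1,\infty)$ is
\[
\frac{\alpha p}{p+1}\ \text{ if }\alpha\le2,
\qquad
\frac4{4-\tau}\ \text{ if }\tau<2<\alpha,
\qquad
\frac{\alpha(p-1)}{p}\ \text{ if }\tau\ge2 .
\]
It is strictly smaller than $\sigma$ whenever $\alpha>2$.
\end{corollary}

\begin{proof}
The function $k\mapsto k^2/(2k-\tau)$ is increasing and larger than $\tau$ on $(\tau,\infty)$, and equals $\sigma$ at $k=\alpha$.
If $\kappa\ge2$, the last term of \eqref{eq:beta} decreases to $\tau$ as $r\to\infty$.
\end{proof}

\section{Proof of the main theorems}

Set $\theta:=1-1/p\in[0,1)$, so that $\tau=\theta\alpha$ and $\sigma=\alpha/(2-\theta)$.
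We freely use the equivalence of norms on polynomials of bounded degree.
Thus, if $Q(z)=\sum b_j(z-x_0)^j$ with $x_0\in\R$, the quantities $\sum|b_j|s^j$, $\max_{[x_0-s,x_0+s]}|Q|$ and $\max_{|z-x_0|\le2s}|Q|$ are comparable.

The function $\mathcal H\psi$ is defined in both half-planes.
For real $\psi$, one has $\mathcal H\psi(\bar z)=-\overline{\mathcal H\psi(z)}$, and $\Re\mathcal H\psi$ is the Poisson integral of $\psi$ when $\Im z>0$.
Hence
\begin{equation}\label{eq:poisson}
|\Re\mathcal H\psi(z)|\lesssim\int_{-\pi}^{\pi}\frac{|\Im z|}{|z-y|^2}\,|\psi(y)|\dd y
\qquad\text{for }|z|\le2,\ z\notin\R .
\end{equation}

\subsection{Factoring out the Taylor polynomial}

Assume \eqref{eq:H}.
Let $d:=\lceil\alpha\rceil$ and write $P_0=\sum_{j<d}c_jx^j$.
Since $|P_0|\le2$ for $|x|\le K^{-1/\alpha}$, we have $|c_j|\lesssim K^{j/\alpha}\le K$.
We work with the monic polynomial $P:=P_0+x^d$.
After replacing $K$ by $5K$, we may assume that
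\begin{equation}\label{eq:phiP}
|\varphi(x)-P(x)|\le K|x|^\alpha\qquad\text{for }|x|\le\pi .
\end{equation}
Define
\begin{equation}
a_0:=\tfrac12K^{-1/\alpha},
\qquad
M(h):=Kh^\alpha+\sum_{j<d}|c_j|h^j,
\qquad
\psi:=\log\frac{\varphi}{|P|}.
\end{equation}
Then $M$ is increasing, $M(th)\le t^\alpha M(h)$ for $t\ge1$, and $M(a_0)\lesssim1\lesssim Ka_0^\alpha$.

\begin{lemma}
For $0<h\le1$ and $N\ge1$,
\begin{equation}\label{eq:trivial}
\Omega_{N,r}(F,h)+h^N|F^{(N)}(ih)|\lesssim M(h).
\end{equation}
Moreover, for every interval $J\subset[-a_0,a_0]$,
\begin{equation}\label{eq:psi}
\int_J|\psi|\lesssim|J|^\theta
\qquad\text{and}\qquad
\int_{a_0<|y|<\pi}\frac{|\psi(y)|}{y^2}\dd y\lesssim a_0^{\theta-2}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\varphi(y)\le M(|y|)\le M(h)(1+|y|/h)^\alpha$.
This bounds $\Omega_{N,r}$, with $Q=0$.
Taking the Poisson integral of the logarithm gives $|F(z)|\lesssim M(h)$ for $|z-ih|\le h/2$, and Cauchy's estimate completes the proof of \eqref{eq:trivial}.

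The negative part of $\log|x-\zeta|$ is bounded in $L^p(-\pi,\pi)$ uniformly in $\zeta\in\C$.
Since $P$ is monic, so is the negative part of $\log|P|$.
Also $|P(x)|\lesssim(1+|x|/a_0)^d$.
Therefore $|\psi(x)|\le\psi_0(x)+d\log(1+|x|/a_0)$ with $\|\psi_0\|_{L^p}\lesssim1$, and H\"older's inequality gives \eqref{eq:psi}.
\end{proof}

If $P_0=0$, then $M(h)=Kh^\alpha$ and \eqref{eq:trivial} gives all the upper bounds that we need.
From now on, we assume that $P_0\ne0$.

\begin{lemma}\label{lem:factor}
There are a polynomial $P_+$ of degree $d$, with $|P_+|=|P|$ on $\R$, and a function $U$ holomorphic in $\{|z|<1\}$, with $|U|\lesssim1$ and $|U|=1$ on $(-1,1)$, such that
\begin{equation}\label{eq:G}
G:=P_+\,U\exp(\mathcal H\psi)
\end{equation}
coincides with $F$ on the upper half of this disc.
\end{lemma}

\begin{proof}
Since $F=O_{|P|}\exp(\mathcal H\psi)$, we must show that $O_{|P|}=P_+U$.
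Let $P_+$ be the monic polynomial obtained from $P$ by reflecting its roots into $\{\Im\zeta\le0\}$.
By multiplicativity, it suffices to treat one factor $z-\zeta$.
Set
\[
q(z):=\frac{e^{iz}-e^{i\zeta}}{z-\zeta}\ \text{ if }|\zeta|\le2,
\qquad
q(z):=\frac{\zeta}{z-\zeta}\ \text{ if }|\zeta|>2 .
\]
In both cases $(z-\zeta)q(z)$ is outer up to a unimodular constant.
So $O_{|x-\zeta|}=c\,(z-\zeta)\,q/O_{|q|}$ with $|c|=1$.
Uniformly in $\zeta$, the function $\log|q|$ is bounded on $\{|z|\le3/2\}$ and bounded in $L^1(-\pi,\pi)$.
Hence $\log|q/O_{|q|}|$ is uniformly bounded on the upper half of $\{|z|<1\}$ and tends to $0$ on the diameter.
Schwarz reflection extends $q/O_{|q|}$ to the disc with the required properties.
\end{proof}

\subsection{Covering the sublevel sets}

We call \emph{scales} the numbers $a=2^{-l}a_0$, $l=0,1,2,\dots$
For each scale, the set
\begin{equation}
E_a:=\{x\in\R:\ a/2\le|x|\le a,\ |P(x)|\le2Ka^\alpha\}
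\end{equation}
has at most $2d$ components.
It is empty for small $a$, because $P_0\neq0$ has degree less than $\alpha$.
Let $\mathcal J$ be the finite family of all components of positive length.
For $J\in\mathcal J$, we denote its scale by $a_J$ and its center by $x_J$.

At almost every $x\in[-a_0,a_0]$ outside these intervals, \eqref{eq:phiP} gives $\frac12\le\varphi/P\le\frac32$.
The boundary values $G_\pm$ of $G$ from above and from below satisfy $|G_+|=\varphi$ and $G_-=e^{-2\psi}G_+$.
At such points, we therefore have
\begin{equation}\label{eq:good}
|\psi|\le\log2
\qquad\text{and}\qquad
|G_+-G_-|=\frac{|\varphi^2-P^2|}{\varphi}\le3K|x|^\alpha .
\end{equation}

Until the end of Section~\ref{sec:sum}, we fix $r\in[1,\infty)$ and arbitrary exponents $0<\beta\le\gamma\le\alpha$ with $\beta\le\sigma$.
We assume that we are given numbers $S_J$ such that
\begin{equation}\label{eq:S}
S_J\ge|J|\qquad\text{and}\qquad\int_J|\psi|\lesssim S_J .
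\end{equation}
We say that $J$ is \emph{light} if $S_J\le a_J/16$, and \emph{heavy} otherwise.
With $\delta_J:=Ka_J^\alpha+\max_{|x-x_J|\le S_J}|P(x)|$, we also assume that
\begin{align}
\delta_J\,(S_J/a_J)^{1/r}&\lesssim Ka_J^{\gamma}&&\text{for light }J,\label{eq:light}\\
M(a_J)&\lesssim K\,(a_J^2/S_J)^{\beta}&&\text{for heavy }J.\label{eq:heavy}
\end{align}
These assumptions are verified in Sections~\ref{sec:proof-main} and~\ref{sec:proof-strong}, with two different choices of $S_J$.

Let $a_*$ be the smallest scale of a heavy interval, or $a_*:=a_0$ if there is none.
Define $R$ by
\begin{equation}\label{eq:R}
\frac1{64R}=a_0^{\theta-2}+\sum_{J\text{ heavy}}\frac{S_J}{a_J^2}.
\end{equation}
The right-hand side is at least $1/(16a_*)$, so $R\le a_*/4$.

\begin{lemma}\label{lem:R}
One has $M(R)\le M(a_*)\lesssim KR^\beta$.
Moreover, $|G(z)|\lesssim|P_+(z)|$ for all $z\notin\R$ such that $|z|\le R$ and $|z-x_J|\ge S_J$ for every light $J$.
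\end{lemma}

\begin{proof}
\emph{Size of $M(a_*)$.}
We bound both terms of \eqref{eq:R} by a multiple of $(K/M(a_*))^{1/\beta}$.
For the first, use $M(a_*)\lesssim Ka_0^\alpha\le Ka_0^{(2-\theta)\beta}$.
If there are heavy intervals, evaluating $P$ at a point of $E_{a_*}$ gives $|c_0|\le3(M(a_*)-|c_0|)$.
Consequently,
\[
M(a)\ge M(a)-|c_0|\gtrsim(a/a_*)^{\min\{1,\alpha\}}M(a_*)\qquad\text{for }a\ge a_* .
\]
By \eqref{eq:heavy}, the sum in \eqref{eq:R} is then $\lesssim\sum_{a\ge a_*}(K/M(a))^{1/\beta}\lesssim(K/M(a_*))^{1/\beta}$.

\medskip\noindent
\emph{Size of $G$.}
It suffices to bound the integral in \eqref{eq:poisson}.
The set where \eqref{eq:good} holds contributes $O(1)$.
On heavy intervals and on $\{|y|>a_0\}$, we have $|y|\ge2R$, hence $|z-y|\ge|y|/2$.
These sets contribute $O(1)$ by \eqref{eq:psi}, \eqref{eq:S} and \eqref{eq:R}.
On a light interval, $|z-y|\ge|z-x_J|/2$, so its contribution is at most a multiple of
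\[
\frac{|\Im z|\,S_J}{|z-x_J|^2}\lesssim\min\Big\{\frac{|z|}{a_J},\frac{a_J}{|z|}\Big\}.
\]
Indeed, the left-hand side is always at most $1$, while $|z-x_J|\gtrsim\max\{a_J,|z|\}$ if $a_J\ge4|z|$ or $a_J\le|z|/2$.
The sum over $J$ is bounded, as there are at most $2d$ intervals per scale.
\end{proof}

\subsection{Summation over the scales}\label{sec:sum}

\begin{proposition}\label{prop:key}
Assume \eqref{eq:S}--\eqref{eq:heavy} and let $N>\gamma$.
For $0<h\le R/4$,
\begin{equation}\label{eq:key}
h^N|F^{(N)}(ih)|\lesssim Kh^\gamma+KR^\beta(h/R)^N .
\end{equation}
If $r>1$, the same bound holds for $\Omega_{N,r}(F,h)$.
\end{proposition}

\begin{proof}
\emph{A Cauchy representation.}
Fix a smooth $\chi:\C\to[0,1]$ equal to $1$ for $|z|\le1$ and to $0$ for $|z|\ge2$.
Set
\[
\eta(z):=\chi\Big(\frac{2z}{R}\Big)\prod_{J\text{ light}}\Big(1-\chi\Big(\frac{z-x_J}{S_J}\Big)\Big).
\]
By Lemma~\ref{lem:R}, $|G|\lesssim|P_+|$ on the support of $\eta$, off the real axis.
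Apply the Cauchy--Green formula to $\eta G$ on $\{|\Im w|>\varepsilon\}$ and let $\varepsilon\to0$.
By dominated convergence, for $\Im z>0$,
\begin{equation}\label{eq:cauchy}
\eta(z)F(z)=\frac1\pi\int\frac{\dd\nu(w)}{z-w},
\qquad
\dd\nu:=G\,\bar\partial\eta\dd m_2+\frac i2\,\eta\,(G_+-G_-)\dd x,
\end{equation}
where $m_2$ is the area measure and $\mathrm dx$ is the length measure on $\R$.
The function $\eta$ vanishes on every $J\in\mathcal J$, so \eqref{eq:good} applies to the second term.

Expand $\bar\partial\eta$ by the Leibniz rule and write $\nu=\nu_*+\sum_a\nu_a$.
Here $\nu_*$ is the term where the derivative falls on $\chi(2z/R)$.
For each scale $a$, the measure $\nu_a$ collects the terms where it falls on the factor of a light interval of scale $a$, together with the part of the line measure carried by $a/2<|x|\le a$.
Accordingly, $\eta F=f_*+\sum_af_a$.

\medskip\noindent
\emph{Estimates of the pieces.}
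The measure $\nu_*$ is carried by $R/2\le|w|\le R$ and has density $O(M(R)/R)$.
Thus
\begin{equation}\label{eq:f*}
|f_*^{(N)}(z)|\lesssim KR^{\beta-N}\qquad\text{for }|z|\le R/4 .
\end{equation}
The term of a light interval is carried by the disc $D_J:=\{|w-x_J|\le2S_J\}$ and has density $O(\delta_J/S_J)$.
Its mass is $O(\delta_JS_J)$.
By \eqref{eq:light} and \eqref{eq:good},
\begin{equation}\label{eq:mass}
|\nu_a|(\C)\lesssim Ka^{\gamma+1},
\qquad
\operatorname{supp}\nu_a\subset\{|\Re w|\ge3a/8,\ |\Im w|\le a/8\}.
\end{equation}
The Cauchy transform of this term is $O(\delta_JS_J/(S_J+|z-x_J|))$.
If $r>1$, its norm in $L^r(\R)$ is therefore $O(\delta_JS_J^{1/r})$.
Using \eqref{eq:light}, and the M.~Riesz theorem for the line measure, we obtain for the boundary values from above
\begin{equation}\label{eq:fa}
\|f_a\|_{L^r(\R)}\lesssim Ka^{\gamma+1/r}\qquad\text{if }r>1 .
\end{equation}

\medskip\noindent
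\emph{Conclusion.}
We have $\eta=1$ near $ih$.
By \eqref{eq:mass}, $|f_a^{(N)}(ih)|\lesssim Ka^{\gamma+1}(a+h)^{-N-1}$.
Since $N>\gamma$, the sum over $a$ is $O(Kh^{\gamma-N})$.
With \eqref{eq:f*}, this proves \eqref{eq:key}.

Now let $r>1$ and write $F=(1-\eta)F+f_*+\sum_af_a$ on $[-h,h]$.
On this interval, $|(1-\eta)F|\lesssim\sum\delta_J\mathbf 1_{D_J}$ by \eqref{eq:phiP}, the sum being over light $J$ with $a_J\le4h$.
By \eqref{eq:light} and \eqref{eq:fa},
\[
\Big\|(1-\eta)F+\sum_{a\le4h}f_a\Big\|_{L^r(-h,h)}\lesssim\sum_{a\le4h}Ka^{\gamma+1/r}\lesssim Kh^{\gamma+1/r}.
\]
For $a>4h$, \eqref{eq:mass} gives $|f_a^{(N)}|\lesssim Ka^{\gamma-N}$ on $[-h,h]$.
So $f_*+\sum_{a>4h}f_a$ differs from its Taylor polynomial of degree $N-1$ by at most a multiple of the right-hand side of \eqref{eq:key}.
\end{proof}

\begin{corollary}\label{cor:key}
Assume \eqref{eq:S}--\eqref{eq:heavy} with $\gamma=\beta$, and let $N>\beta$.
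Then $h^N|F^{(N)}(ih)|\lesssim Kh^\beta$ for $0<h\le1$.
If $r>1$, then also $\Omega_{N,r}(F,h)\lesssim Kh^\beta$.
\end{corollary}

\begin{proof}
For $h\le R/4$, use Proposition~\ref{prop:key}.
Let $h>R/4$.
If $j\le\beta$, then $|c_j|h^j\lesssim M(R)(h/R)^\beta\lesssim Kh^\beta$.
If $j>\beta$, the same bound follows from $|c_j|\lesssim K$.
Hence $M(h)\lesssim Kh^\beta$, and \eqref{eq:trivial} applies.
\end{proof}

\subsection{Proof of the upper bound in Theorem~\ref{thm:main}}\label{sec:proof-main}

Since $\varphi\ge0$, the size of $P$ around an interval of $\mathcal J$ is governed by its even Taylor coefficients.

\begin{lemma}\label{lem:even}
Let $J\in\mathcal J$ have scale $a$ and write $|J|=a^u$, so that $u>1$.
Then, for $0<s\le2a$,
\[
Ka^\alpha+\max_{|x-x_J|\le s}|P(x)|\lesssim K\Delta(s),
\qquad
\Delta(s):=\max_{\substack{0\le k\le d\\ k\text{ even}}}s^k\,a^{(\alpha-ku)_+}.
\]
In particular, $M(a)\lesssim K\Delta(a)$.
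\end{lemma}

\begin{proof}
Write $P(x_J+t)=\sum b_kt^k$.
The bounds on the $c_j$ give $|b_k|\lesssim K$.
The bound $|P|\le2Ka^\alpha$ on $J$ gives $|b_k|\lesssim Ka^{\alpha-ku}$.
Together, $|b_k|\lesssim Ka^{(\alpha-ku)_+}$.
For $|t|\le2a$, \eqref{eq:phiP} gives $P(x_J\pm t)\ge-K(3a)^\alpha$, whence
\[
|P(x_J+t)|\le P(x_J+t)+P(x_J-t)+3K(3a)^\alpha=2\sum_{k\text{ even}}b_kt^k+3K(3a)^\alpha .
\]
The term $k=0$ in $\Delta$ equals $a^\alpha$, so the first claim follows.
For the second, take $s=2a$ and note that $[-a,a]\subset[x_J-2a,x_J+2a]$.
\end{proof}

For even $k\ge0$ and $u\ge1$, define
\begin{equation}\label{eq:ek}
e_k(u):=
\begin{cases}
\dfrac{k+(\alpha-ku)_+}{2-\theta u}&\text{if }\theta u\le1,\\[2ex]
k\theta u+(\alpha-ku)_++\dfrac{\theta u-1}{r}&\text{if }\theta u\ge1 .
\end{cases}
\end{equation}
The two expressions agree when $\theta u=1$.

\begin{lemma}\label{lem:opt}
For $1\le r<\infty$, the minimum of $e_k(u)$ over even $k\ge0$ and $u\ge1$ is $\beta(\alpha,p,r)$.
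It is attained at a pair with $ku\le\alpha$.
\end{lemma}

\begin{proof}
If $k=0$ or $k\ge\alpha$, then $e_k$ is nondecreasing and $e_k(1)\ge e_0(1)=\sigma$.

Let $2\le k<\alpha$.
Then $e_k$ is nondecreasing for $u\ge\alpha/k$.
On $[1,\alpha/k]$, each expression in \eqref{eq:ek} is fractional linear in $u$, hence monotone where it applies.
So it suffices to consider $u=1$, $u=\alpha/k$ and, when $k\le\tau$, $u=1/\theta$.
We find $e_k(1)=\sigma$ and
\begin{align*}
e_k(\alpha/k)&=\frac{k^2}{2k-\tau}&&\text{if }k>\tau,\\
e_k(\alpha/k)&=\tau+\frac{\tau-k}{kr},\qquad e_k(1/\theta)=\tau+\frac{\tau-k}{p-1}&&\text{if }k\le\tau .
\end{align*}
The last two values decrease with $k$, so they are smallest for $k=\kappa$.
The first increases with $k$, so it is smallest for $k=\kappa+2$.
If $\kappa+2\ge\alpha$, the second term of \eqref{eq:beta} is at least $\sigma$, and including it does not change the minimum.
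\end{proof}

We now take $\beta=\gamma=\beta(\alpha,p,r)$, with $1\le r<\infty$, and $S_J:=|J|^\theta$.
Then \eqref{eq:S} holds by \eqref{eq:psi}.
With the notation of Lemma~\ref{lem:even}, $S:=S_J=a^{\theta u}$.
\begin{itemize}
\item If $S>a$, then $J$ is heavy and $\theta u<1$.
By Lemma~\ref{lem:opt},
\[
\Delta(a)=\max_k\,(a^2/S)^{e_k(u)}\le(a^2/S)^\beta,
\]
which gives \eqref{eq:heavy}.
\item If $S\le a$, then $\theta u\ge1$ and
\[
\Delta(S)(S/a)^{1/r}=\max_k\,a^{e_k(u)}\le a^\beta .
\]
For light $J$, this gives \eqref{eq:light}.
For heavy $J$, we have $a/16<S\le a$, so $\Delta(a)\lesssim a^\beta\le(a^2/S)^\beta$, which gives \eqref{eq:heavy}.
\end{itemize}
Corollary~\ref{cor:key} now yields \eqref{eq:main} for $r>1$.

\subsection{Proof of optimality}\label{sec:sharp}

Let $1\le r<\infty$.
By Lemma~\ref{lem:opt}, choose an even $k\ge0$ and $u\ge1$ with $ku\le\alpha$ and $e_k(u)=\beta:=\beta(\alpha,p,r)$.
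Fix an even integer $m>\alpha$ and a function $0\le g\in C_c^\infty(0,1)$ with $\int g=\pi$.
For a parameter $a\to0^+$, set
\[
\ell:=a^u,\qquad S:=\ell^\theta,\qquad\mu:=a^{\alpha-ku},\qquad b:=\mu^{1/m}.
\]
Then $b\le1$ and $a/b\to0$.
Define
\begin{align*}
T(z)&:=4^{-k-m}\big(1-e^{i(z-a)}\big)^k\big(1+b-e^{i(z-a)}\big)^m,\\
\varphi_a(x)&:=|T(x)|\exp\Big(-\ell^{-1/p}g\Big(\frac{x-a}{\ell}\Big)\Big).
\end{align*}
With $C_0:=4^{-k-m}(-i)^k$, we have
\begin{equation}\label{eq:T}
T(z)=C_0\,\mu\,(z-a)^k(1+o(1))\qquad\text{uniformly for }|z|\le3a .
\end{equation}

On $\R$, $(|1-e^{i(x-a)}|/4)^{k+m}\le|T|\le1$.
So $\varphi_a\in\mathcal S(p,A)$ with $A$ independent of $a$.
Since $k$ and $m$ are even, $|T|$ is a trigonometric polynomial of fixed degree with bounded coefficients.
It therefore satisfies \eqref{eq:H} uniformly.
The function $\varphi_a$ is smooth and differs from $|T|$ only on $[a,a+\ell]$, where $\varphi_a\le|T|\lesssim\mu\ell^k=a^\alpha\le x^\alpha$.
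Hence $\varphi_a$ satisfies \eqref{eq:H} with $K$ independent of $a$.

The function $T$ is outer, so $F_a:=O_{\varphi_a}$ is given by
\begin{equation}\label{eq:Fa}
F_a=Te^{W},
\qquad
W(z):=-\frac{iS}{2\pi}\int_0^1g(t)\cot\frac{z-a-\ell t}{2}\dd t .
\end{equation}
This formula extends $F_a$ holomorphically to $\{|z|<3\}\setminus[a,a+\ell]$.

\paragraph{Case $\theta u<1$.}
Let $h:=a^2/S$, so that $h/a\to0$.
For $z=O(h)$,
\[
hW'(z)=\frac{i\,a^2}{\pi}\int_0^1\frac{g(t)}{(a+\ell t)^2}\dd t+o(1)\longrightarrow i\omega,
\]
where $\omega>0$ is a constant.
With \eqref{eq:T}, this gives
\begin{equation}\label{eq:limit1}
\frac{F_a(h\zeta)}{F_a(0)}\longrightarrow e^{i\omega\zeta}\quad\text{locally uniformly in }\C,
\qquad
|F_a(0)|\gtrsim\mu a^k=h^\beta .
\end{equation}
The limit is at a positive distance, in $L^r(-1,1)$, from the polynomials of degree less than $N$.
Hence $\Omega_{N,r}(F_a,h)\gtrsim h^\beta$ for small $a$.

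\paragraph{Case $\theta u\ge1$.}
Now $S\le a$ and $\ell/S\to0$.
By \eqref{eq:T} and \eqref{eq:Fa},
\begin{equation}\label{eq:limit2}
\frac{F_a(a+S\zeta)}{C_0\,\mu S^k}\longrightarrow\zeta^ke^{-i/\zeta}\quad\text{uniformly for }\tfrac12\le|\zeta|\le2 .
\end{equation}
The limit is not a polynomial on $[1,2]$, and $[a+S,a+2S]\subset[-3a,3a]$.
Hence, for small $a$,
\[
\Omega_{N,r}(F_a,3a)\gtrsim\mu S^k(S/a)^{1/r}=a^{\beta}.
\]
This completes the proof of Theorem~\ref{thm:main}.

\subsection{Proof of Theorem~\ref{thm:strong}}\label{sec:proof-strong}

We use the classical sublevel set estimate (see \cite[Proposition~2.1]{ccw}).
If $f$ is real and of class $C^j$ on an interval, with $j\ge1$ and $|f^{(j)}|\ge1$, then
\begin{equation}\label{eq:vdc}
|\{|f|\le t\}|\le C_j\,t^{1/j}\qquad\text{for all }t>0 .
\end{equation}

Assume \eqref{eq:H'}.
Then \eqref{eq:H} holds with $P_0$ the Taylor polynomial of degree $n=d-1$, and
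\begin{equation}\label{eq:deriv}
|\varphi^{(j)}(x)-P^{(j)}(x)|\lesssim K|x|^{\alpha-j}\qquad\text{for }0\le j\le n .
\end{equation}
We verify \eqref{eq:S}--\eqref{eq:heavy} with $\beta=\sigma$ and $\gamma=\alpha$.
They then also hold with $\gamma=\sigma$, and Corollary~\ref{cor:key} gives the theorem.

Let $J\in\mathcal J$ have scale $a$.
Define $\ell\in(0,\infty]$ by
\[
\max_{1\le j\le n}|P^{(j)}(x_J)|\,\ell^j=Ka^\alpha,
\]
with $\ell:=\infty$ if $n=0$ or if all these derivatives vanish.
Since $|P|\le2Ka^\alpha$ on $J$, we have $|J|\le C_1\ell$ with $C_1$ depending only on $d$.
Let $\varepsilon>0$ be a small constant, depending only on $\alpha$.

\paragraph{Case $\ell\ge\varepsilon a$.}
Then $|P^{(j)}(x_J)|a^j\lesssim Ka^\alpha$ for $0\le j\le d$, so that
\begin{equation}\label{eq:flat}
M(a)\lesssim Ka^\alpha .
\end{equation}
Take $S_J:=a^\theta$.
Then $J$ is heavy, \eqref{eq:S} follows from \eqref{eq:psi}, and \eqref{eq:heavy} is exactly \eqref{eq:flat}.

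\paragraph{Case $\ell<\varepsilon a$.}
Take $S_J:=C_1\ell$, so that $J$ is light if $\varepsilon$ is small.
For $|t|\le C_1$, set
\[
\tilde P(t):=\frac{P(x_J+\ell t)}{Ka^\alpha},
\qquad
\tilde\varphi(t):=\frac{\varphi(x_J+\ell t)}{Ka^\alpha}.
\]
The coefficients of $\tilde P$ are bounded.
Thus $\delta_J\lesssim Ka^\alpha$, which gives \eqref{eq:light}.

Moreover, $\tilde P^{(d)}=O(\varepsilon)$ and $\max_{1\le j\le n}|\tilde P^{(j)}(0)|=1$.
Expanding $\tilde P$ around $t$, we deduce that $\max_{1\le j\le n}|\tilde P^{(j)}(t)|\gtrsim1$ for $|t|\le C_1$, uniformly for small $\varepsilon$.
By \eqref{eq:deriv}, $\tilde\varphi^{(j)}-\tilde P^{(j)}=O(\varepsilon)$ for $1\le j\le n$.
So, for small $\varepsilon$, we can split $[-C_1,C_1]$ into $O(1)$ intervals, on each of which $|\tilde P^{(j)}|\gtrsim1$ and $|\tilde\varphi^{(j)}|\gtrsim1$ for one $j\in\{1,\dots,n\}$.
Both functions are bounded.
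By \eqref{eq:vdc}, $\log|\tilde P|$ and $\log\tilde\varphi$ are bounded in $L^1(-C_1,C_1)$.
Hence $\int_J|\psi|\lesssim\ell$, which is \eqref{eq:S}.
This proves Theorem~\ref{thm:strong}.

\section{An application to radial growth}

Smoothness at a boundary point can also be measured from inside the disc, through the growth of high derivatives along the radius.
The optimal rate is given by \eqref{eq:beta} at $r=1$.

\begin{proposition}
Let $\alpha>0$, $1\le p<\infty$, $\beta:=\beta(\alpha,p,1)$ and $N>\beta$.
If $\varphi\in\mathcal S(p,A)$ satisfies \eqref{eq:H}, then
\begin{equation}
|F^{(N)}(ih)|\lesssim Kh^{\beta-N}\qquad\text{for }0<h\le1 .
\end{equation}
The exponent is optimal in the same sense as in Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
The assumptions of Corollary~\ref{cor:key} were verified for $r=1$ in Section~\ref{sec:proof-main}.
This gives the upper bound.

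For optimality, use the functions $F_a$ of Section~\ref{sec:sharp} with $r=1$.
If $\theta u<1$, differentiating \eqref{eq:limit1} at $\zeta=i$ gives $h^N|F_a^{(N)}(ih)|\gtrsim h^\beta$.

If $\theta u\ge1$, let $h:=La$ with $L$ a large constant.
Apply Cauchy's formula in the annulus $S/2<|w-a|<1$.
On the outer circle $|F_a|\lesssim1$, so
\[
F_a^{(N)}(ih)=\frac{(-1)^NN!}{2\pi i}\oint_{|w-a|=S/2}\frac{F_a(w)}{(ih-w)^{N+1}}\dd w+O(1).
\]
On the inner circle, $ih-w=(ih-a)(1+O(1/L))$.
The residue of $\zeta^ke^{-i/\zeta}$ at $0$ has modulus $1/(k+1)!$.
By \eqref{eq:limit2}, for $L$ large and then $a$ small, the first term has modulus $\gtrsim\mu S^{k+1}a^{-N-1}=a^{\beta-N}$.
It dominates the second, since $N>\beta$.
\end{proof}

\section{An application to Sobolev moduli}

Our bounds are linear in $K$, so they can be combined with maximal functions.
If $F(z)=\sum_{l\ge0}F_le^{ilz}$, write $D^\sigma F(z):=\sum_{l\ge1}l^\sigma F_le^{ilz}$.
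Let $\mathcal M$ denote the Hardy--Littlewood maximal operator.

\begin{proposition}\label{prop:sobolev}
Let $m\ge1$ be an integer, $1\le p<\infty$ and $\sigma:=mp/(p+1)$.
If $\varphi\in\mathcal S(p,A)$ belongs to $W^{m,1}$ on the circle, then, for every $x$,
\begin{equation}\label{eq:maximal}
\sup_{y>0}|D^\sigma F(x+iy)|\lesssim1+\mathcal M\varphi^{(m)}(x).
\end{equation}
In particular, if $\varphi\in W^{m,q}$ with $1<q\le\infty$, then $D^\sigma F$ belongs to the Hardy space $H^q$.
\end{proposition}

\begin{proof}
We may assume that $x=0$ and that the right-hand side is finite.
Then \eqref{eq:H'} holds with $\alpha=m$ and $K:=1+2\mathcal M\varphi^{(m)}(0)$.
Let $N:=m+1$.
We claim that
\begin{equation}\label{eq:integral}
\int_0^\infty h^{N-\sigma-1}|F^{(N)}(ih)|\dd h\lesssim K .
\end{equation}
For $h\ge1$, we have $|F^{(N)}(ih)|\lesssim e^{-h}$, because $|F_l|\le1$.
If $P_0=0$, the claim then follows from \eqref{eq:trivial}.
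Otherwise, use the numbers $S_J$ of Section~\ref{sec:proof-strong}.
We have $M(a_*)\lesssim Ka_*^m$, by \eqref{eq:flat} or because $a_*=a_0$.
So $M(h)\lesssim Kh^m$ for $h\ge a_*$, while $M(h)\lesssim KR^\sigma$ for $h\le a_*$ by Lemma~\ref{lem:R}.
Using \eqref{eq:trivial} for $h>R/4$, and \eqref{eq:key} with $\gamma=m$ for $h\le R/4$, we obtain
\[
h^N|F^{(N)}(ih)|\lesssim Kh^m+KR^\sigma\min\{1,h/R\}^N\qquad\text{for }0<h\le1 .
\]
Since $0<\sigma<m<N$, this proves \eqref{eq:integral}.

Termwise integration gives
\[
D^\sigma F(iy)=\frac{i^{-N}}{\Gamma(N-\sigma)}\int_0^\infty t^{N-\sigma-1}F^{(N)}(iy+it)\dd t .
\]
As $t^{N-\sigma-1}\le(t+y)^{N-\sigma-1}$, \eqref{eq:maximal} follows from \eqref{eq:integral}.
The last assertion follows from the maximal theorem.
\end{proof}

For instance, $m=2k$ and $p=1$ give $|F^{(k)}(x+iy)|\lesssim1+\mathcal M\varphi^{(2k)}(x)$.

\begin{remark}
Global results on outer functions in integral smoothness classes, including losses of smoothness, are due to Shirokov \cite{shirokov88,shirokov19} and Dyakonov \cite{dyakonov}.
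The contribution of Proposition~\ref{prop:sobolev} is the pointwise bound \eqref{eq:maximal}.
\end{remark}

\section{Related open problems}

\subsection{The endpoint \texorpdfstring{$r=1$}{r=1}}

The exponent \eqref{eq:beta} is continuous in $r$.
By H\"older's inequality, \eqref{eq:main} therefore holds for $r=1$ with any exponent smaller than $\beta(\alpha,p,1)$.
Section~\ref{sec:sharp} excludes larger ones.
The obstacle at the endpoint is \eqref{eq:fa}, because the Cauchy transform of a disc is not integrable on $\R$.

\begin{open}
For which $\alpha$ and $p$ does the estimate of $\Omega_{N,1}(F,h)$ by $h^{\beta(\alpha,p,1)}$ require a logarithmic correction?
\end{open}

\subsection{Several variables and averaged assumptions}

Vasilyev \cite{vasilyev} asks whether his local theorems in the ball extend to $\alpha>1$, and whether the pointwise assumption can be replaced by an averaged one.
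Our proof answers neither question.
Lemma~\ref{lem:factor} relies on the factorization of polynomials in one variable.
Under an averaged assumption, $\varphi$ can be small on sets unrelated to the zeros of $P$, and \eqref{eq:good} is lost.

\end{document}
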